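\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Primes whose factorial translates are all composite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked whether there are infinitely many primes $p$ such that $p-k!$ is composite whenever $k!<p$. We show that a positive proportion of all primes have this property, and that for every $m$ there are infinitely many strings of $m$ consecutive primes, with bounded gaps, that all have it. More generally, let $A$ be any set of natural numbers with $\sum_{a \in A,\, a \leq x} a/\varphi(a) = O(\log x)$. Then for a positive proportion of primes $p$, all the numbers $p \pm a$ with $a \in A$ and $a<p$ are composite. Here $\log x$ cannot be replaced by any function of larger order.
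\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A problem of Erd\H{o}s, recorded by Guy \cite[Problem A2]{guy} and listed as \cite[Problem 1059]{EP}, asks whether there are infinitely many primes $p$ such that $p-k!$ is composite for every $k$ with $1 \leq k!<p$. For instance, $101$ is such a prime, since $100, 99, 95, 77$ are all composite. These primes are known as \emph{Erd\H{o}s primes}, and the first few are\footnote{The OEIS also lists $2$, for which $2-1!$ is neither prime nor composite.}
$$ 101, 211, 367, 409, 419, 461, 557, \dots \quad (\href{https://oeis.org/A064152}{\text{OEIS A064152}}).$$

Here is a heuristic count. There are about $\log x/\log\log x$ factorials up to $x$. For a random prime $p$ of size $x$, the Hardy--Littlewood conjectures predict that $p-k!$ is prime with probability about $e^\gamma \log k/\log x$, and by Stirling's formula these probabilities add up to $e^\gamma+o(1)$. A Poisson model therefore suggests that the Erd\H{o}s primes have relative density
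\begin{equation}\label{heuristic}
\exp(-e^\gamma) = 0.168\dots
\end{equation}
in the primes. According to the OEIS, the proportion up to $10^9$ is $0.116\dots$.

Two natural approaches fall short. A union bound cannot work, because $e^\gamma>1$. One can instead use the Chinese remainder theorem to give each $p-k!$ its own prime factor, but this confines $p$ to a progression whose modulus is at least $x^{1-o(1)}$, where we cannot find primes of size $x$.

We answer the question affirmatively. The proof uses no property of the factorials other than their sparsity, so we make the following definitions.

\begin{definition}[Mass and isolation]\
\begin{itemize}
\item The \emph{mass} of a finite set $\cH$ of non-zero integers is
$$ \|\cH\| \coloneqq \sum_{h \in \cH} \frac{|h|}{\varphi(|h|)}.$$
\item Given $A \subset \N$, a prime $p$ is \emph{$A$-isolated} if $p-a$ and $p+a$ are composite for all $a \in A$ with $a<p$.
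\end{itemize}
\end{definition}

\subsection{Erd\H{o}s primes}

Our first result settles the problem in a form that agrees with \eqref{heuristic} up to a constant factor.\footnote{Our notation is collected in Section \ref{notation-sec}.}

\begin{theorem}[Positive density]\label{main}
The Erd\H{o}s primes have positive lower relative density. In particular, there are infinitely many of them.
\end{theorem}

By the Green--Tao theorem \cite[Theorem 1.2]{gt-ap}, it follows that the Erd\H{o}s primes contain arbitrarily long arithmetic progressions. They also occur in clusters:

\begin{theorem}[Consecutive Erd\H{o}s primes]\label{strings}
For every $m \in \N$ there is a constant $C_m$ such that infinitely many strings of $m$ consecutive primes have diameter at most $C_m$ and consist entirely of Erd\H{o}s primes.
\end{theorem}

We prove these results in Sections \ref{density-sec} and \ref{strings-sec} respectively. The lower density we obtain is far smaller than \eqref{heuristic}, and we do not prove that the relative density exists.

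\subsection{General sequences}

Theorem \ref{main} is a special case of the first part of the next result. The second part shows that the growth condition is sharp.

\begin{theorem}\label{general}\
\begin{itemize}
\item[(i)] Let $A \subset \N$ and $\lambda \geq 1$, and suppose that $\|A \cap [x]\| \leq \lambda \log x$ for all large $x$. Then the $A$-isolated primes have lower relative density at least $\exp(-e^{C\lambda})$, where $C$ is an absolute constant.
\item[(ii)] Conversely, suppose that $f(x) \to \infty$ as $x \to \infty$. Then there is a set $A \subset \N$, with $\|A \cap [x]\| \leq f(x) \log x$ for all large $x$, such that the $A$-isolated primes have lower relative density $0$.
\end{itemize}
\end{theorem}

Since $a/\varphi(a) \ll \log\log x$ for $a \leq x$ and $x$ large, part (i) applies whenever
\begin{equation}\label{sparse}
|A \cap [x]| \ll \frac{\log x}{\log\log x}.
\end{equation}
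This includes the factorials and the primorials. We will deduce part (i) from a finite version, in which the shifts may depend on $x$ in an arbitrary way and every translate receives a small prime factor.

\begin{theorem}[Finite version]\label{finite}
There is an absolute constant $C$ such that the following holds. Let $\lambda \geq 1$ and $0<\eps \leq 1$, and let $x$ be sufficiently large depending on $\lambda$ and $\eps$. Let $\cH$ be a set of non-zero integers in $[-x^2,x^2]$ with $\|\cH\| \leq \lambda \log x$. Then there are at least
$$ \exp(-e^{C\lambda/\eps}) \frac{x}{\log x}$$
primes $p \in (x,2x]$ such that each $p+h$, $h \in \cH$, is divisible by a prime not exceeding $x^\eps$.
\end{theorem}

\subsection{Earlier work}

For shifts built from the powers of a fixed base, one can exploit periodicity. Erd\H{o}s \cite{erdos50} used covering congruences to find a progression of odd numbers that are not of the form $p+2^j$. Tao \cite{tao} combined partial coverings with an upper bound sieve to show that a positive proportion of primes become composite when any one digit is changed. The factorials have no comparable periodicity, as they are eventually zero to every modulus.

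The closest results to ours come from the recent work of OpenAI on prime gaps \cite{oai-long, oai-density}. It is shown in \cite{oai-density} that, for every fixed $\lambda$, a positive proportion of primes $p$ are followed by a gap longer than $\lambda \log p$. This corresponds to the case of Theorem \ref{finite} in which $\cH$ is an initial interval. We owe to these papers the central idea of our proof, which is to use a squared divisor sum that nearly vanishes as soon as one of the translates has no small prime factor. Radomskii \cite{radomskii} has adapted weights of this type to large shifts, in order to study additive complements of the primes and gaps between Romanoff numbers. In those problems the integer being translated is not required to be prime.

Here we need a prime base point, together with shifts of polynomial size whose differences may have many prime factors. We construct the weight from scratch, using only primes larger than $\log x$. At these primes, any bounded number of the translates behave independently. For Theorem \ref{strings} we multiply the weight by a Maynard--Tao weight \cite{maynard}. The correlation estimate that we need is of Goldston--Y{\i}ld{\i}r{\i}m type, and we prove it in Appendix \ref{app} by the Fourier method of \cite[Appendix D]{gt-linear} and \cite{polymath}. No result of \cite{oai-long, oai-density, radomskii} is assumed.

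\subsection{Notation}\label{notation-sec}

The letters $p$ and $q$ denote primes, and $\mu$, $\varphi$, $\tau$ are the M\"obius, Euler and divisor functions. We write $[x] \coloneqq \{n \in \N : n \leq x\}$, and $1_E$ for the indicator of a statement $E$. The \emph{lower relative density} of a set $\mathcal{P}$ of primes is
$$ \liminf_{x \to \infty} \frac{|\mathcal{P} \cap [x]|}{\pi(x)}.$$

The parameter $x$ tends to infinity, and a quantity is \emph{fixed} if it does not depend on $x$. A term $o(1)$ tends to zero at a rate that depends only on fixed quantities. The constants implied by $O(\cdot)$, $\ll$ and $\asymp$ are absolute unless we say otherwise. We write $\Prob$ and $\E$ for probability and expectation.

\section{Basic estimates}

Throughout the paper we put $L \coloneqq \log x$. For $D \in \N$ let
$$ \Delta(D) \coloneqq \max_{(a,D)=1} \left| |\{p \in (x,2x] : p \equiv a \ (\mathrm{mod}\ D)\}| - \frac{\pi(2x)-\pi(x)}{\varphi(D)} \right|.$$
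We use the Bombieri--Vinogradov theorem with a possible exceptional modulus removed; see the proof of \cite[Lemma 7.2]{fgkmt}. In this form it states that for each large $x$ there is a number $B=B(x)$, equal to $1$ or to a prime, such that
\begin{equation}\label{bv}
\sum_{\substack{D \leq x^{2/5} \\ (D,B)=1}} \Delta(D) \ll x \exp(-c\sqrt{L}),
\end{equation}
where $c>0$ is absolute. Define
$$ W \coloneqq \prod_{q \leq L^{1/3},\ q \neq B} q,$$
and introduce the two sets of primes
$$ \cQ_0 \coloneqq \{q > L^{1/3} : q \neq B\}, \qquad \cQ \coloneqq \{q > L : q \neq B\}.$$
Then $W \leq \exp(2L^{1/3})$. By \eqref{bv}, every reduced class modulo $W$ contains
\begin{equation}\label{class}
(1+o(1)) \frac{x}{\varphi(W) L}
\end{equation}
primes of $(x,2x]$. For $\cR \in \{\cQ_0,\cQ\}$ put $V(\cR) \coloneqq L \prod_{q \notin \cR} (1-1/q)$, and abbreviate $V \coloneqq V(\cQ)$ and $V_0 \coloneqq V(\cQ_0)$. From Mertens' theorem and the definitions,
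\begin{equation}\label{mertens}
V \asymp \frac{L}{\log L}, \qquad \frac{\varphi(W)}{W} \asymp \frac{1}{\log L}, \qquad V_0 = L \frac{\varphi(W)}{W} \frac{\varphi(B)}{B}.
\end{equation}

A \emph{cutoff} is a smooth compactly supported function $f \colon \R \to \R$. Its \emph{length} is the least $t \geq 0$ such that $f$ vanishes on $(t,\infty)$. We associate to $f$ the divisor sums
$$ S_{f,\cR}(n) \coloneqq \sum_{\substack{d \mid n \\ q \mid d \Rightarrow q \in \cR}} \mu(d) f\left(\frac{\log d}{L}\right) \qquad (n \in \Z).$$
If $f$ has length at most $t$ and no prime up to $x^t$ divides $n$, then only $d=1$ contributes, so that
\begin{equation}\label{rough}
S_{f,\cR}(n) = f(0).
\end{equation}

Fourier inversion gives
\begin{equation}\label{fourier}
f(t) = \int_\R \tilde f(\xi) e^{-(1+i\xi)t}\, d\xi, \qquad \tilde f(\xi) \coloneqq \frac{1}{2\pi} \int_\R f(t) e^{(1+i\xi)t}\, dt,
\end{equation}
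and $\tilde f$ is rapidly decreasing. For a non-empty list $\mathbf{f} = (f_1,\dots,f_m)$ of cutoffs, define
\begin{equation}\label{idef}
I(\mathbf{f}) \coloneqq \int_{\R^m} \prod_{\emptyset \neq U \subset [m]} \Big( \sum_{j \in U} (1+i\xi_j) \Big)^{(-1)^{|U|+1}} \prod_{j=1}^m \tilde f_j(\xi_j)\, d\xi_j.
\end{equation}
Differentiating \eqref{fourier} under the integral sign, we find that
\begin{equation}\label{i12}
I(f) = -f'(0), \qquad I(f_1,f_2) = \int_0^\infty f_1'(t) f_2'(t)\, dt.
\end{equation}

The following lemma says that divisor sums at different shifts are asymptotically independent. Its proof is in Appendix \ref{app}.

\begin{lemma}[Correlations]\label{corr}
Fix integers $0 \leq r_0 \leq r$. For each $s \in [r]$ fix a non-empty list $\mathbf{f}_s = (f_{s,1},\dots,f_{s,m_s})$ of cutoffs, and suppose that the lengths of all the $f_{s,j}$ add up to at most $1/3$. Put $\cR_s = \cQ_0$ for $s \leq r_0$ and $\cR_s = \cQ$ for $s>r_0$. Let $h_1,\dots,h_r$ be distinct non-zero integers in $[-2x^2,2x^2]$, of which $h_1,\dots,h_{r_0}$ are fixed. Let $\n$ be drawn uniformly from either
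\begin{itemize}
\item[(a)] the integers of $(x,2x]$ in a class $b \pmod{W}$; or
\item[(b)] the primes of $(x,2x]$ in a reduced class $b \pmod{W}$.
\end{itemize}
Then, uniformly in $b$ and $h_{r_0+1},\dots,h_r$,
$$ \E \prod_{s=1}^r \prod_{j=1}^{m_s} S_{f_{s,j},\cR_s}(\n+h_s) = \Big( \prod_{s=1}^r I(\mathbf{f}_s) + o(1) \Big) \prod_{s=1}^r V(\cR_s)^{-1}.$$
\end{lemma}

\section{The sieve weight}\label{weight-sec}

We will use the same weight with several different probability distributions, so we isolate the property they share.

\begin{definition}\label{regular}
Let $\cH$ be a finite set of integers and $\n$ a random integer, both depending on $x$. We call $\n$ \emph{regular} for $\cH$ if, for any fixed $r \geq 0$ and any fixed non-empty lists $\mathbf{f}_1,\dots,\mathbf{f}_r$ of cutoffs of total length at most $1/12$,
\begin{equation}\label{reg}
\E \prod_{s=1}^r \prod_{j} S_{f_{s,j},\cQ}(\n+h_s) = \Big( \prod_{s=1}^r I(\mathbf{f}_s) + o(1) \Big) V^{-r}
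\end{equation}
uniformly over distinct $h_1,\dots,h_r \in \cH$.
\end{definition}

\begin{proposition}[Key construction]\label{key}
Fix $\kappa \geq 1$, $0<\delta \leq 1/48$ and $0<\eta \leq 1/2$. Let $\cH$ be a set of $\lfloor \kappa V \rfloor$ integers. Call an integer $n$ \emph{exposed} if, for some $h \in \cH$, no prime up to $x^\delta$ divides $n+h$. Then there are a function $F \colon \Z \to \R$ and a fixed number $M \geq 1$ such that every $\n$ that is regular for $\cH$ satisfies
\begin{itemize}
\item[(i)] $\E F(\n)^2 = M + o(1)$;
\item[(ii)] $\E F(\n)^2 1_{\n \text{ exposed}} \leq \eta M + o(1)$;
\item[(iii)] $\E F(\n)^4 \leq \exp(e^{O(\kappa/(\delta\eta))}) + o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose once and for all a cutoff $g$ that is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Put $\sigma \coloneqq \int_0^\infty g'(t)^2\, dt$, which is at least $2$ by Cauchy--Schwarz, and set
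$$ u \coloneqq \frac{\kappa\sigma}{\delta}, \qquad J \coloneqq \left\lceil \frac{8u}{\eta} \right\rceil.$$
For $0 \leq i \leq J$ and $h \in \cH$ define
$$ \delta_i \coloneqq 2^{-i}\delta, \qquad g_i(t) \coloneqq g(t/\delta_i), \qquad X_{h,i}(n) \coloneqq S_{g_i,\cQ}(n+h).$$
The cutoff $g_i$ has length at most $\delta_i$, and on $[0,\infty)$ its derivative is supported in $[\delta_i/2,\delta_i]$. Hence \eqref{i12} gives
\begin{equation}\label{orth}
I(g_i) = 0, \qquad I(g_i,g_j) = \frac{\sigma}{\delta_i} 1_{i=j}.
\end{equation}

By \eqref{rough}, the product
$$ \prod_{h \in \cH} \Big( 1 - \frac{1}{J} \sum_{i=1}^J X_{h,i} \Big)$$
vanishes at every exposed integer. It involves divisors that are much too large for us to average it, so we expand it and keep only the short terms. A \emph{labelling} of $\cH$ is a map $\ell \colon \operatorname{dom}\ell \to [J]$ defined on a (possibly empty) subset of $\cH$. Write
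$$ c(\ell) \coloneqq \sum_{h \in \operatorname{dom}\ell} \delta_{\ell(h)}, \qquad X_\ell \coloneqq \prod_{h \in \operatorname{dom}\ell} \Big( -\frac{X_{h,\ell(h)}}{J} \Big),$$
and define
$$ F \coloneqq \sum_{\ell :\, c(\ell) \leq \delta} X_\ell.$$
Each labelling in this sum has a domain of size at most $2^J$, which is fixed. Every product that we average below has total length at most $4\delta \leq 1/12$, and uses one of a fixed finite collection of lists of cutoffs. Thus \eqref{reg} applies to all of these products with a uniform error term.

We first prove (i). Let $\ell,\ell'$ occur in $F$, and suppose that the union of their domains has size $r$. If $\ell \neq \ell'$, then some $h$ either lies in just one of the two domains or receives two different labels. So \eqref{reg} and \eqref{orth} give
\begin{equation}\label{pair}
\E X_\ell(\n) X_{\ell'}(\n) = V^{-r} \Big( 1_{\ell=\ell'} \prod_{h \in \operatorname{dom}\ell} \frac{\sigma}{J^2 \delta_{\ell(h)}} + o(1) \Big).
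\end{equation}
For each $r \leq 2^{J+1}$ there are $O_{\kappa,J}(V^r)$ such pairs, so the error terms contribute $o(1)$ in total. For fixed $m_1,\dots,m_J \geq 0$, the number of labellings that use each label $i$ exactly $m_i$ times is $(1+o(1)) \prod_i (\kappa V)^{m_i}/m_i!$. This proves (i) with
$$ M \coloneqq \sum_{\substack{m_1,\dots,m_J \geq 0 \\ \sum_i m_i \delta_i \leq \delta}} \ \prod_{i=1}^J \frac{\theta_i^{m_i}}{m_i!}, \qquad \theta_i \coloneqq \frac{\kappa\sigma}{J^2\delta_i}.$$
The term with all $m_i=0$ shows that $M \geq 1$.

It is convenient to interpret this sum probabilistically. Let $N_1,\dots,N_J$ be independent Poisson variables with means $\theta_1,\dots,\theta_J$, and put $T \coloneqq \sum_{i=1}^J \delta_i N_i$ and $\theta \coloneqq \sum_{i=1}^J \theta_i$. Then $M = e^\theta \Prob(T \leq \delta)$. We have
$$ \E T = \frac{\kappa\sigma}{J} = \frac{\delta u}{J} \leq \frac{\delta}{4}, \qquad \operatorname{Var} T = \frac{\kappa\sigma}{J^2} \sum_{i=1}^J \delta_i \leq \frac{\delta^2 u}{J^2}.$$
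Chebyshev's inequality therefore gives
\begin{equation}\label{cheb}
\Prob(T > \delta/2) \leq \frac{16u}{J^2} \leq \frac{\eta^2}{4u}.
\end{equation}
In particular $M \geq e^\theta/2$.

Next we prove (ii). Let $h \in \cH$, and suppose that no prime up to $x^\delta$ divides $n+h$. Then $X_{h,i}(n)=1$ for all $0 \leq i \leq J$, by \eqref{rough}. Grouping the labellings in $F$ according to their restrictions to $\cH \setminus \{h\}$, we obtain $F(n) = R_h(n)$, where
$$ R_h \coloneqq \sum_{\ell :\, h \notin \operatorname{dom}\ell} \psi(c(\ell)) X_\ell, \qquad \psi(t) \coloneqq 1_{t \leq \delta} - \frac{1}{J} \sum_{i=1}^J 1_{t+\delta_i \leq \delta}.$$
Since $\delta_i \leq \delta/2$ for $i \geq 1$, we have
\begin{equation}\label{psi}
0 \leq \psi(t) \leq 1_{\delta/2 < t \leq \delta}.
\end{equation}
As also $X_{h,0}(n)=1$, we arrive at the inequality
\begin{equation}\label{pointwise}
F(n)^2 1_{n \text{ exposed}} \leq \sum_{h \in \cH} X_{h,0}(n)^2 R_h(n)^2,
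\end{equation}
valid for all integers $n$.

The labellings in $R_h$ do not involve $h$. Hence, by \eqref{reg} and \eqref{orth}, inserting the factor $X_{h,0}(\n)^2$ on the left of \eqref{pair} multiplies the right-hand side by $\sigma/(\delta V)$. Counting labellings as before, we get
$$ \E X_{h,0}(\n)^2 R_h(\n)^2 = \frac{1}{V} \Big( \frac{\sigma}{\delta} e^\theta\, \E \psi(T)^2 + o(1) \Big)$$
uniformly in $h$. We sum over the at most $\kappa V$ values of $h$ and use \eqref{cheb}, \eqref{psi} and \eqref{pointwise}. This yields
$$ \E F(\n)^2 1_{\n \text{ exposed}} \leq u e^\theta \Prob(T>\delta/2) + o(1) \leq \frac{\eta^2}{4} e^\theta + o(1),$$
and (ii) follows because $e^\theta \leq 2M$.

It remains to prove (iii). Let $\Gamma$ be the largest value of $|I(\mathbf{f})|$ over all non-empty lists $\mathbf{f}$ of at most four of the cutoffs $g_1,\dots,g_J$, with repetitions allowed. Ten integrations by parts show that $|\tilde g_i(\xi)| \ll \delta_i^{-10} (1+|\xi|)^{-10}$. When $m \leq 4$, at most eight of the sums in \eqref{idef} have exponent $+1$, and all of the sums have modulus at least $1$. The product over $U$ is therefore $O(\prod_j (1+|\xi_j|)^8)$, and so
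$$ \Gamma \ll \delta_J^{-40} = (2^J/\delta)^{40}.$$

Expand $F^4$ as a sum over quadruples of labellings, and consider one whose domains have a union of size $r$. For $h$ in this union, let $e_h$ be the number of domains that contain $h$. By \eqref{reg}, the quadruple contributes at most
$$ V^{-r} \Big( \prod_h J^{-e_h} \Gamma + o(1) \Big)$$
in absolute value. The error terms again total $o(1)$. There are at most $(\kappa V)^r/r!$ choices for the union. For each of its elements $h$ there are $15$ choices for the set of domains containing $h$, and then $J^{e_h}$ choices for the labels. We conclude that
$$ \E F(\n)^4 \leq \sum_{r \geq 0} \frac{(15\kappa\Gamma)^r}{r!} + o(1) = e^{15\kappa\Gamma} + o(1).$$
Since $J \ll \kappa/(\delta\eta)$, this gives (iii).
\end{proof}

\section{Isolated primes}\label{density-sec}

\subsection{The finite version}

We now prove Theorem \ref{finite}. The set $\cH$ may have as many as $\lambda L$ elements, which is too many for Proposition \ref{key}. We therefore begin by letting the primes dividing $W$ take care of most of them. For a reduced class $b \pmod{W}$, put
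$$ \cH_b \coloneqq \{h \in \cH : (b+h,W)=1\}.$$
If $b$ is a uniformly random reduced class, then a given $h \in \cH$ lies in $\cH_b$ with probability
$$ \prod_{q \mid W,\ q \nmid h} \Big( 1-\frac{1}{q-1} \Big) \leq \frac{\varphi(W)}{W} \frac{|h|}{\varphi(|h|)}.$$
By \eqref{mertens}, the mean of $|\cH_b|$ is thus $O(\lambda V)$. Markov's inequality provides a fixed $\kappa$, with $1 \leq \kappa \ll \lambda$, such that $|\cH_b| \leq \kappa V$ for at least half of the reduced classes.

Take one of these classes, and enlarge $\cH_b$ to a set $\cH'_b$ of exactly $\lfloor \kappa V \rfloor$ non-zero integers in $[-x^2,x^2]$. Let $\n$ be a uniformly random prime of $(x,2x]$ in the class $b \pmod{W}$. By case (b) of Lemma \ref{corr} with $r_0=0$, $\n$ is regular for $\cH'_b$, with error terms that are uniform in $b$ and $\cH$. Apply Proposition \ref{key} to $\cH'_b$ with $\delta = \eps/48$ and $\eta = 1/2$. For large $x$, parts (i) and (ii) give
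$$ \E F(\n)^2 1_{\n \text{ not exposed}} \geq \frac{M}{2} - o(1) \geq \frac{1}{3}.$$
From the Cauchy--Schwarz inequality and part (iii) we deduce that
$$ \Prob(\n \text{ not exposed}) \geq \frac{1}{9\, \E F(\n)^4} \geq \exp(-e^{O(\lambda/\eps)}).$$

Suppose that $p \equiv b \pmod{W}$ is not exposed. If $h \in \cH_b$, then $p+h$ is divisible by a prime up to $x^\delta$. If $h \in \cH \setminus \cH_b$, then it is divisible by a prime up to $L^{1/3}$. Both bounds are at most $x^\eps$. Summing over the at least $\varphi(W)/2$ available classes and using \eqref{class}, we obtain Theorem \ref{finite}.

\subsection{Positive density}

To prove Theorem \ref{general}(i), let $x$ be large and put
$$ \cH \coloneqq \{\pm a : a \in A \cap [2x]\}.$$
Then $|\cH| \leq \|\cH\| \leq 3\lambda \log x$. Theorem \ref{finite} with $\eps=1/2$ produces at least $\exp(-e^{O(\lambda)}) x/\log x$ primes $p \in (x,2x]$ for which every $p+h$, $h \in \cH$, is divisible by a prime up to $\sqrt{x}$. We discard the $O(\lambda \sqrt{x} \log x)$ primes with $|p+h| \leq \sqrt{x}$ for some $h \in \cH$. For each remaining prime $p$ and each $a \in A$ with $a<p$, the numbers $p \pm a$ exceed $\sqrt{x}$ and have a prime factor up to $\sqrt{x}$. They are therefore composite, and $p$ is $A$-isolated. Since $\pi(2x) \ll x/\log x$ and $x$ is any large real number, Theorem \ref{general}(i) follows.

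The set of factorials satisfies \eqref{sparse} by Stirling's formula, so this also proves Theorem \ref{main}.

\subsection{Sharpness}

We now show Theorem \ref{general}(ii) by a random construction. Let $x_1<x_2<\dots$ be a rapidly increasing sequence of integers. Form a set $A_j$ by drawing $\lceil j^2 \log x_j \rceil$ integers independently and uniformly from $(\sqrt{x_j},x_j]$.

Let $p \in (x_j/j,x_j]$ be prime. Each prime $q < p-\sqrt{x_j}$ gives a possible draw $a=p-q$. So, if $x_j$ is large in terms of $j$, the prime number theorem shows that a single draw $a$ makes $p-a$ a prime with probability at least $1/(2j\log x_j)$. Hence $p$ is $A_j$-isolated with probability at most $e^{-j/2}$, and the expected number of $A_j$-isolated primes up to $x_j$ is at most
$$ \pi(x_j/j) + e^{-j/2} \pi(x_j) \ll \frac{\pi(x_j)}{j}.$$
Also $\E \|A_j\| \ll j^2 \log x_j$, because $\sum_{a \leq y} a/\varphi(a) \ll y$. By Markov's inequality we can choose $A_j$ so that both quantities are at most three times their expectations.

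Let $A \coloneqq \bigcup_j A_j$. An $A$-isolated prime is $A_j$-isolated for every $j$, so the $A$-isolated primes have lower relative density $0$. For $\sqrt{x_j} < x \leq \sqrt{x_{j+1}}$ we have
$$ \|A \cap [x]\| \leq \sum_{i \leq j} \|A_i\| \ll j^3 \log x.$$
We may choose the $x_j$ so that $f(x) \geq j^4$ whenever $x>\sqrt{x_j}$. Then $\|A \cap [x]\| \leq f(x)\log x$ for all large $x$, as required.

\section{Consecutive Erd\H{o}s primes}\label{strings-sec}

In this section we prove Theorem \ref{strings}. For a square-integrable function $G$ on $[0,1]^K$, write
$$ I_0(G) \coloneqq \int G^2, \qquad I_s(G) \coloneqq \int \Big( \int G\, dt_s \Big)^2 \prod_{s' \neq s} dt_{s'} \quad (s \in [K]).$$
Maynard \cite[Proposition 4.3]{maynard} showed that for every large $K$ there is such a function $G$, supported where $t_1+\dots+t_K \leq 1$, with $I_0(G)>0$ and
$$ \sum_{s=1}^K I_s(G) > (\log K - 2\log\log K - 2) I_0(G).$$
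As in \cite{polymath}, we need a smooth version of this result.

\begin{lemma}\label{mt}
For every $m$ there are $K \in \N$ and a finite sum
$$ G(t_1,\dots,t_K) = \sum_v c_v \prod_{s=1}^K \big( -f'_{v,s}(t_s) \big),$$
with real $c_v$ and cutoffs $f_{v,s}$, such that
\begin{itemize}
\item[(a)] for each $v$, the lengths of $f_{v,1},\dots,f_{v,K}$ add up to at most $1/8$; and
\item[(b)] $\sum_{s=1}^K I_s(G) > 2(m+1) I_0(G) > 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $G(t)$ by $G(10t)$ divides the ratio $\sum_s I_s/I_0$ by $10$. So for large $K$ there is a function that satisfies (b) and is supported where $\sum_s t_s \leq 1/10$. Cover this simplex by cubes from the grid of mesh $1/(40K)$, each of which meets the simplex. On all of these cubes we have $\sum_s t_s \leq 1/8$. On each cube, approximate the function in $L^2$ by a linear combination of products $\prod_s \chi_s(t_s)$, where $\chi_s$ is smooth and supported in the interior of the corresponding side. The forms $I_0,\dots,I_K$ are continuous on $L^2([0,1]^K)$, so (b) persists if the approximation is close enough. Finally, for each $\chi$ that occurs, take a cutoff equal to $\int_t^\infty \chi$ for $t \geq 0$.
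\end{proof}

Fix $m$, take $K$ and $G$ from Lemma \ref{mt}, and abbreviate $I_s = I_s(G)$. Put $Y \coloneqq 2 \cdot (2K)!$ and $b_s \coloneqq sY$ for $s \in [K]$. The $b_s$ lie strictly between $(2K)!$ and $(2K+1)!$, so neither they nor their differences are factorials. They are all divisible by every prime $q \leq K$, and they occupy fewer than $q$ classes modulo every prime $q>K$. We can therefore choose a class $b \pmod{W}$ with $(b+b_s,W)=1$ for all $s$.

Let $k_0$ be a large integer and set $x \coloneqq 2 \cdot k_0!$, so that $k_0 \ll V$. Consider the set
$$ \{b_s - k! : s \in [K],\ k \in [k_0]\} \cup \big( [KY] \setminus \{b_1,\dots,b_K\} \big).$$
It contains none of $0,b_1,\dots,b_K$, and it has at most $\kappa V$ elements for some fixed $\kappa \geq 1$. Enlarge it to a set $\cH \subset [-x^2,x^2]$ of exactly $\lfloor \kappa V \rfloor$ integers that still avoids $0,b_1,\dots,b_K$. Let $F$ and $M$ be given by Proposition \ref{key} with $\delta = 1/48$ and $\eta = 1/(2K)$, and define
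$$ \nu(n) \coloneqq \Big( \sum_v c_v \prod_{s=1}^K S_{f_{v,s},\cQ_0}(n+b_s) \Big)^2, \qquad Z \coloneqq \frac{x}{W V_0^K}.$$
In the rest of this section, $n$ ranges over the integers of $(x,2x]$ in the class $b \pmod{W}$.

Let $\Pi(n)$ be a product of divisor sums at $r$ elements of $\cH$, as on the left of \eqref{reg}, and let $I_\Pi$ be the corresponding product of the constants $I(\mathbf{f})$. Each term in the expansion of $\nu\Pi$ has total length at most $1/4+1/12=1/3$. Case (a) of Lemma \ref{corr}, together with \eqref{i12}, gives
\begin{equation}\label{nu0}
\sum_n \nu(n) \Pi(n) = Z V^{-r} (I_0 I_\Pi + o(1)).
\end{equation}

Now suppose that $p=n+b_s$ is prime. By \eqref{rough}, the divisor sums at $n+b_s$ are then equal to $f_{v,s}(0) = -\int_0^\infty f'_{v,s}$. The other divisor sums are evaluated at $p+(b_{s'}-b_s)$ and $p+(h-b_s)$, and these shifts are distinct and non-zero. Moving the range of $p$ to $(x,2x]$ affects a bounded number of terms, each of size $O_{G,\Pi}(x^{1/3})$, which is negligible. Thus case (b) of Lemma \ref{corr} and \eqref{class} give
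\begin{equation}\label{nus}
\begin{split}
\sum_n 1_{n+b_s \text{ prime}}\, \nu(n) \Pi(n) &= \frac{x}{\varphi(W) L V_0^{K-1}} V^{-r} (I_s I_\Pi + o(1)) \\
&= \frac{\varphi(B)}{B} Z V^{-r} (I_s I_\Pi + o(1)),
\end{split}
\end{equation}
where the last step uses \eqref{mertens}.

Dividing \eqref{nu0} by its special case $r=0$, we see that a random integer whose law is proportional to $\nu(n)$ is regular for $\cH$. By \eqref{nus}, the same is true for the law proportional to $1_{n+b_s \text{ prime}}\, \nu(n)$ whenever $I_s>0$. Apply Proposition \ref{key} to each of these distributions, recalling that $F$ and $M$ are the same for all of them. As $\varphi(B)/B \geq 1/2$, we obtain
\begin{align*}
\sum_n \nu(n) F(n)^2 &= Z (I_0 M + o(1)), \\
\sum_n \nu(n) F(n)^2 1_{n \text{ exposed}} &\leq Z \Big( \frac{I_0 M}{2K} + o(1) \Big), \\
\sum_n \nu(n) F(n)^2 1_{n+b_s \text{ prime}} &\geq Z \Big( \frac{I_s M}{2} - o(1) \Big).
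\end{align*}
The last bound holds trivially if $I_s=0$. By Lemma \ref{mt}(b), it follows that
$$ \sum_n \nu(n) F(n)^2 \Big( \sum_{s=1}^K 1_{n+b_s \text{ prime}} - m - K 1_{n \text{ exposed}} \Big) \geq Z \Big( \frac{I_0 M}{2} - o(1) \Big).$$
For large $k_0$ some summand is therefore positive. The corresponding $n$ is not exposed, and at least $m$ of the numbers $n+b_s$ are prime.

For $s \in [K]$ and $k \leq k_0$, the number $n+b_s-k!$ exceeds $x/2$ and has a prime factor up to $x^{1/48}$, so it is composite. Also $n+b_s \leq 4 \cdot k_0! + KY < (k_0+1)!$. Hence every prime among the $n+b_s$ is an Erd\H{o}s prime. By our choice of $\cH$, all the other integers in $(n,n+KY]$ are composite. This interval therefore contains $m$ consecutive primes that are all Erd\H{o}s primes. Letting $k_0 \to \infty$ proves Theorem \ref{strings} with $C_m = KY$.

\appendix

\section{Correlations of divisor sums}\label{app}

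Here we prove Lemma \ref{corr}. In this appendix the implied constants may depend on all fixed quantities. Write $m \coloneqq m_1+\dots+m_r$. At the cost of a factor $1+o(1)$, we may replace the expectation by $\frac{W}{x} \sum_n$ in case (a), and by $\frac{\varphi(W)}{\pi(2x)-\pi(x)} \sum_n$ in case (b). Here $n$ runs over the possible values of $\n$.

We first pass to a model in which different primes are independent. For $q \in \cQ_0$, let $\mathbf{u}_q$ be independent random residues, uniform on $\Z/q\Z$ in case (a) and on $(\Z/q\Z)^\times$ in case (b). Expanding the divisor sums produces tuples $\mathbf{d} = (d_{s,j})$ of squarefree numbers, with all prime factors of $d_{s,j}$ in $\cR_s$. For such a tuple put
$$ \rho(\mathbf{d}) \coloneqq \Prob\big( \mathbf{u}_q \equiv -h_s \ (\mathrm{mod}\ q) \text{ for all } s,j \text{ and all } q \mid d_{s,j} \big).$$
Let $D$ be the least common multiple of the $d_{s,j}$. It is coprime to $WB$, and $D \leq x^{1/3}$ if the tuple contributes. The conditions $d_{s,j} \mid n+h_s$ are either inconsistent or define one class modulo $D$. In case (b), a class that is not reduced contains no prime of $(x,2x]$ and has $\rho(\mathbf{d})=0$. Hence the normalized number of $n$ satisfying the conditions is $\rho(\mathbf{d}) + O(W/x)$ in case (a), and $\rho(\mathbf{d}) + O(WL\Delta(WD)/x)$ in case (b).

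At most $\tau(D)^m$ tuples correspond to a given $D$. The total error in case (a) is thus $O(x^{-1/2})$. In case (b), we use Cauchy--Schwarz, the trivial bound $\Delta(WD) \ll x/D$, and \eqref{bv} to get
\begin{align*}
\sum_{\substack{D \leq x^{1/3} \\ (D,WB)=1}} \tau(D)^m \Delta(WD) &\ll \Big( x \sum_{D \leq x} \frac{\tau(D)^{2m}}{D} \Big)^{1/2} \big( x e^{-c\sqrt{L}} \big)^{1/2} \\
&\ll x L^{O(1)} e^{-c\sqrt{L}/2}.
\end{align*}
Since $W \leq \exp(2L^{1/3})$, the total error is $O(L^{-r-1})$ in both cases. This is acceptable, because $V(\cR_s) \leq L$.

It remains to evaluate the main term
$$ \sum_{\mathbf{d}} \rho(\mathbf{d}) \prod_{s,j} \mu(d_{s,j}) f_{s,j}\Big( \frac{\log d_{s,j}}{L} \Big).$$
Insert \eqref{fourier} and write $z_{s,j} \coloneqq (1+i\xi_{s,j})/L$. The main term becomes
\begin{equation}\label{integral}
\int_{\R^m} \prod_{q \in \cQ_0} E_q \prod_{s,j} \tilde f_{s,j}(\xi_{s,j})\, d\xi_{s,j},
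\end{equation}
where
$$ E_q \coloneqq \E \prod_{\substack{s :\, q \in \cR_s \\ \mathbf{u}_q \equiv -h_s \ (\mathrm{mod}\ q)}} \ \prod_{j=1}^{m_s} (1-q^{-z_{s,j}}).$$
The interchange of sum and integral is justified by the bound
$$ \sum_{\mathbf{d}} \rho(\mathbf{d}) \prod_{s,j} d_{s,j}^{-1/L} \leq \prod_q \big( 1+O(q^{-1-1/L}) \big) \ll L^{O(1)}.$$
The same bound and the rapid decay of the $\tilde f_{s,j}$ allow us to restrict \eqref{integral} to the region where all $|\xi_{s,j}| \leq L^{1/2}$, with an error $O(L^{-r-1})$. All estimates below are uniform in this region.

For non-empty $U \subset [m_s]$ put $z_{s,U} \coloneqq \sum_{j \in U} z_{s,j}$. We compare $E_q$ with
$$ E_q^* \coloneqq \prod_{s :\, q \in \cR_s} \ \prod_{\emptyset \neq U \subset [m_s]} (1-q^{-1-z_{s,U}})^{(-1)^{|U|+1}}.$$
Call $q \in \cQ_0$ \emph{good} if the shifts $h_s$ with $q \in \cR_s$ are distinct and non-zero modulo $q$. For good $q$, the corresponding events $\mathbf{u}_q \equiv -h_s$ are disjoint, and each has probability $1/q+O(1/q^2)$. Therefore
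$$ E_q = 1 + \sum_{s :\, q \in \cR_s} \ \sum_{\emptyset \neq U \subset [m_s]} (-1)^{|U|} q^{-1-z_{s,U}} + O(q^{-2}) = (1+O(q^{-2})) E_q^*.$$
For the other primes we use $E_q = (1+O(1/q)) E_q^*$.

Since $h_1,\dots,h_{r_0}$ are fixed, every $q \in \cQ_0$ with $q \leq L$ is good once $x$ is large. Thus a prime of $\cQ_0$ that is not good exceeds $L$ and divides the non-zero integer
$$ \prod_s h_s \prod_{s<s'} (h_s-h_{s'}),$$
which has size at most $x^{O(1)}$. There are $O(L/\log L)$ such primes, and their reciprocals add up to $O(1/\log L)$. We conclude that
\begin{equation}\label{compare}
\prod_{q \in \cQ_0} E_q = (1+o(1)) \prod_{q \in \cQ_0} E_q^*.
\end{equation}

Let $z=z_{s,U}$, so that $\operatorname{Re} z>0$ and $|z| \ll L^{-1/2}$. We have $|q^{-1-z}-q^{-1}| \leq |z| (\log q)/q$ and $\sum_{q \notin \cR_s} (\log q)/q \ll \log L$. Together with $\zeta(1+z) = (1+o(1))/z$, this gives
$$ \prod_{q \in \cR_s} (1-q^{-1-z}) = \frac{1}{\zeta(1+z)} \prod_{q \notin \cR_s} (1-q^{-1-z})^{-1} = (1+o(1)) \frac{Lz}{V(\cR_s)}.$$
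For each $s$ the exponents $(-1)^{|U|+1}$ add up to $1$. So \eqref{compare} becomes
$$ \prod_{q \in \cQ_0} E_q = (1+o(1)) \prod_{s=1}^r \frac{1}{V(\cR_s)} \prod_{\emptyset \neq U \subset [m_s]} \Big( \sum_{j \in U} (1+i\xi_{s,j}) \Big)^{(-1)^{|U|+1}}.$$
The products over $U$ grow at most polynomially in the $\xi_{s,j}$, while the $\tilde f_{s,j}$ decay rapidly. Hence the $o(1)$ term contributes $o(1) \prod_s V(\cR_s)^{-1}$ to \eqref{integral}, and we may extend the integration back to $\R^m$ with an error of the same size. By \eqref{idef}, the resulting integral equals $\prod_s I(\mathbf{f}_s)/V(\cR_s)$. This proves Lemma \ref{corr}.

\begin{thebibliography}{99}

\bibitem{EP}
T.~F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

\bibitem{erdos50}
P.~Erd\H{o}s, \emph{On integers of the form $2^k+p$ and some related problems}, Summa Brasil. Math. \textbf{2} (1950), 113--123.

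\bibitem{fgkmt}
K.~Ford, B.~Green, S.~Konyagin, J.~Maynard and T.~Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

\bibitem{gt-ap}
B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. (2) \textbf{167} (2008), 481--547.

\bibitem{gt-linear}
B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{guy}
R.~K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, New York, 2004.

\bibitem{maynard}
J.~Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{oai-long}
OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

\bibitem{oai-density}
OpenAI, \emph{Positive lower density of large prime gaps}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{polymath}
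D.~H.~J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art.~12.

\bibitem{radomskii}
A.~Radomskii, \emph{Additive complements to the primes and large gaps between Romanoff numbers}, preprint, 2026, arXiv:2610.14127.

\bibitem{tao}
T.~Tao, \emph{A remark on primality testing and decimal expansions}, J. Aust. Math. Soc. \textbf{91} (2011), 405--413.

\end{thebibliography}

\end{document}
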